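# Steady states of strongly pinned oscillator networks driven by fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite networks of oscillators with polynomial pinning of degree $2k\ge4$ and harmonic coupling, in which some sites are damped and forced by fractional Brownian motions. Such networks trap energy in breathers, so that even the existence of a steady state is in doubt. We prove two results, valid for every Hurst parameter $H\in(0,1)$.

First, for every connected graph, every nonempty set of forced sites and almost every choice of pinning strengths, there is a unique stationary solution, and solutions converge to it in total variation. There is no exceptional set for chains, or for lattice boxes of any dimension forced on a face.

Second, the stationary energy has tail $\exp(-E^{\alpha+o(1)})$, where $\alpha=1+(2H-1)(k-1)/(2k)$.

## 1. Introduction

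We are concerned with networks of anharmonic oscillators that exchange energy with their surroundings at only a few sites. Given a connected graph with vertices $1,\dots,n$, the energy of $x=(q,p)\in\mathbb R^{2n}$ is

$$\mathcal E(x)=\sum_j\Big(\frac{p_j^2}2+U_j(q_j)\Big)+\sum_{\text{edges }ij}\frac{\kappa_{ij}}2(q_i-q_j)^2. \tag{1.1}$$

Here $\kappa_{ij}>0$, and $U_j$ is a polynomial with leading term $c_jq^{2k}/(2k)$, where $c_j>0$ and $k\ge2$. A nonempty set $\mathcal B$ of vertices is coupled to baths:

$$dq_j=p_j\,dt,\qquad dp_j=-\partial_{q_j}\mathcal E\,dt+\mathbf 1_{j\in\mathcal B}\,(-\gamma_jp_j\,dt+\sigma_j\,dB_j). \tag{1.2}$$

The constants $\gamma_j,\sigma_j$ are positive, and the $B_j$ are independent fractional Brownian motions with Hurst parameter $H\in(0,1)$. The case $k=2$ is the lattice $\varphi^4$ model. For $H=\frac12$ the baths are Langevin thermostats at temperatures $\sigma_j^2/(2\gamma_j)$.

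Outside the case of white noise at equal temperatures, no formula for a steady state is available. This raises two questions:

1. Does (1.2) have a steady state?
2. If so, how likely are high energies?

Hairer and Pillai [HP13] proved that Hörmander's condition and controllability imply uniqueness of the steady state for equations with $H\in(\frac13,\frac12]$. See [Hai05, HO07, HP11] for earlier results. They observed in [HP13, Remark 18] that this applies to oscillator systems forced at their boundary. They left existence open, noting that it was not settled even for white noise.

For white noise, existence is known when the coupling grows at least as fast as the pinning [EPR99, EH00, RT02, Car07, CEHR18]. In (1.1) the pinning dominates. A site with large energy then oscillates so fast that it almost decouples from its neighbours, and forms a *breather*. Hairer and Mattingly [HM09] predicted the lifetime of breathers and proved existence for a chain of three oscillators. Chains of three and four rotors were treated in [CEP15, CE16]. We know of no published existence result for larger strongly pinned networks at unequal temperatures, and of none with an undamped site for $H\neq\frac12$.

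There are three difficulties. Several breathers can coexist and resonate. On a general graph, their signals can cancel at the baths. Finally, the rate of dissipation can be a high negative power of the energy, far smaller than the work done by the noise in unit time, and for $H\ne\frac12$ there is no Itô formula to show that this work averages out.

Our results hold under an explicit condition, Assumption 1 below. It is satisfied by all chains, by all lattice boxes forced on a face, and on any graph by almost all $(c_j)$.

**Theorem 1.1.** *Let $H\in(0,1)$ and let Assumption 1 hold. Then (1.2) has a stationary solution $x^\star$, which is unique in law. For every deterministic initial condition, the law of $(x_{t+s})_{s\ge0}$ converges in total variation to that of $(x^\star_s)_{s\ge0}$ as $t\to\infty$.*

**Theorem 1.2.** *Under the same assumptions,*

$$\lim_{E\to\infty}\frac{\log\big(-\log\mathbb P(\mathcal E(x_0^\star)>E)\big)}{\log E}=\alpha:=1+\frac{(2H-1)(k-1)}{2k}.$$

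**Remark 1.** An oscillator of energy $E$ has frequency $\lambda\approx E^{(k-1)/(2k)}$, and the spectral density of the noise at that frequency is $\lambda^{1-2H}$. This acts as an energy-dependent temperature, and $E^\alpha=E/\lambda^{1-2H}$. For the $\varphi^4$ model, $\alpha=(3+2H)/4$.

**Remark 2.** As in [HP13, Section 7.3], the friction has no memory. We do not treat anharmonic couplings, and we do not prove a rate in Theorem 1.1.

The proof covers a high energy shell by resonant cells. In each cell, a tangent plane to the energy, viewed as a function of the actions, is almost conserved by the Hamiltonian flow, and we show that the baths make it decrease. Self-similarity of the noise takes the place of Itô's formula. The cells are then glued by taking a maximum of slightly raised tangent planes.

The geometry of resonances and the use of convexity come from Nekhoroshev theory [Nek77, Pös93]. De Roeck and Huveneers [DH15] used related geometry to build almost conserved quantities in chains. Computing dissipation by following a breather's signal to the bath goes back to [HM09, CEW17], and functions adapted to different regions of phase space are combined in [CE16].

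Section 2 sets up the problem. Section 3 contains the deterministic analysis, and Section 4 the main dissipation estimate. Existence and the tail bounds are proved in Section 5, and uniqueness and convergence in Section 6. Section 7 gives examples.

## 2. Preliminaries

### 2.1. Notation

The letters $c,C$ denote positive constants that do not depend on the energy scale. We write $\{f,g\}=\partial_qf\cdot\partial_pg-\partial_pf\cdot\partial_qg$ and $X_g=\{\cdot,g\}$. Graph distance is denoted by $\operatorname{dist}$, and $\kappa_{ij}=0$ if $ij$ is not an edge. After adding a constant, we assume $\mathcal E\ge0$.

### 2.2. Notion of solution

Let $W$ be a two-sided Wiener process for a filtration $(\mathcal F_t)_{t\in\mathbb R}$. Thus its increments before time $t$ are $\mathcal F_t$-measurable, and those after time $t$ are independent of $\mathcal F_t$. Following [MvN68], set

$$B_t=c_H\int\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,dW_r.$$

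A *solution* is a continuous adapted process satisfying (1.2). It is *stationary* if it is defined on $\mathbb R$ and its law is shift invariant. This corresponds to the notion of invariant measure in [Hai05, HP13].

For $\tau\ge0$ we write

$$B_{t+\tau}-B_t=\bar B^t_\tau+\hat B^t_\tau,\qquad \hat B^t_\tau=c_H\int_t^{t+\tau}(t+\tau-r)^{H-1/2}\,dW_r. \tag{2.1}$$

The process $\bar B^t$ is $\mathcal F_t$-measurable and smooth for $\tau>0$, while $\hat B^t$ is independent of $\mathcal F_t$. Both are $H$-self-similar, with laws that do not depend on $t$. We omit the superscript when $t=0$.

Subtracting the noise from $p$ turns (1.2) into an ordinary differential equation, along which $1+\mathcal E$ grows at most exponentially on bounded time intervals. Hence (1.2) has a global solution $\mathcal X_t(x,g)$ for every continuous path $g$ in place of $B$, and $\mathcal X_t$ is $C^1$ in $(x,g)$.

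### 2.3. The nondegeneracy condition

Let $w_{bj}$ be the sum, over all shortest paths from $b$ to $j$, of the product of the couplings along the path. We set $w_{bb}=1$.

**Assumption 1.** For every nonempty set $F$ of vertices there is $b\in\mathcal B$ with $\operatorname{dist}(b,F)=\operatorname{dist}(\mathcal B,F)$ such that the set $J$ of vertices of $F$ nearest to $b$ satisfies:

(i) $\sum_{j\in J}s_jw_{bj}c_j^{-1/(2k-2)}\ne0$ for every nonzero $s\in\{-1,0,1\}^J$;

(ii) the numbers $c_jw_{bj}^{2k-2}$, $j\in J$, are distinct.

Condition (ii) is used only in Section 6. Condition (i) enters through the following lemma, which is proved in the Appendix.

**Lemma 1.** *There are $N_0$ and $c>0$ with the following property. Let $b,J$ be as in Assumption 1. Let $(Q_j)_{j\in J}$ be real solutions of $\ddot Q_j=-c_jQ_j^{2k-1}$ whose energies sum to $1$, and set $\psi=\sum_Jw_{bj}Q_j$. Then $\max_{1\le l\le N_0}|\psi^{(l)}(0)|\ge c$.*

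### 2.4. Rescaling

Given a large energy $E$, set

$$a=E^{1/(2k)},\qquad\lambda=a^{k-1},\qquad\nu=a^{-k}\lambda^{-H},\qquad\text{so that }\lambda\nu^2=E^{-\alpha}.$$

Put $q=aQ$, $p=a^kP$ and $t=\tau/\lambda$. We rescale $W$, $B$ and the filtration accordingly and keep their names. The Hamiltonian becomes

$$\mathcal E_a=\mathcal E/E=\mathcal E_0+f,\qquad \mathcal E_0=\sum_jh_j,\qquad h_j=\frac{P_j^2}2+\frac{c_jQ_j^{2k}}{2k},$$

where $f$ is a polynomial in $Q$ with coefficients $O(1/a)$. The couplings become $\lambda^{-2}\kappa_{ij}$, the friction constants $\gamma_b/\lambda$, and the noise amplitudes $\nu\sigma_b$.

Define $\beta_b(\tau)=\nu\sigma_b\int_{-\infty}^\tau e^{-(\tau-r)}dB_b(r)$ for $b\in\mathcal B$, and $\beta_j=0$ otherwise. Then $z=(Q,P-\beta)$ solves the ordinary differential equation with vector field

$$X_{\mathcal E_a}+\sum_{b\in\mathcal B}\Big(-\frac{\gamma_b}\lambda P_b\,\partial_{P_b}+\beta_b\Big(\partial_{Q_b}+\Big(1-\frac{\gamma_b}\lambda\Big)\partial_{P_b}\Big)\Big). \tag{2.2}$$

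## 3. Normal forms at high energy

This section is deterministic. Fix $\varepsilon\in(0,\frac14)$ and set

$$N_1=N_0+2n,\quad C_0=(N_1+1)(2N_1+3),\quad L=8(C_0+3),\quad M=5nk,\quad\delta_*=a^{-\varepsilon/10}.$$

Define $\eta_0$ by $\eta_0^{L^{n+1}/2}=\delta_*$, and let $\eta_r=\eta_0^{L^r}$. All of these scales are fixed negative powers of $a$. Statements in Sections 3 and 4 hold for $a$ large enough.

### 3.1. Resonant cells

Each $h_j$ has action-angle variables $(\theta_j,I_j)$. In these variables $Q_j=I_j^{1/(k+1)}\phi_j(\theta_j)$, with $\phi_j$ smooth and of mean zero, and $h_j$ is a multiple of $I_j^{2k/(k+1)}$. Thus $\mathcal E_0$ is convex in $I\in\mathbb R_+^n$, uniformly so on bounded sets. The frequency $\omega_j=\partial_{I_j}\mathcal E_0$ is a multiple of $I_j^{(k-1)/(k+1)}$.

For $\Omega\in\mathbb R_+^n$, let $I^*=\omega^{-1}(\Omega)$ and

$$A_\Omega(I)=\mathcal E_0(I^*)+\Omega\cdot(I-I^*),\qquad\Delta_\Omega=\mathcal E_0-A_\Omega\ge0.$$

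**Lemma 2.** *There is a family of at most $C\delta_*^{-n}$ pairs $(\Omega,\eta)$, called cells, with $\Omega\in\mathbb R_+^n$, $c\le|\Omega|\le C$ and $\eta\in\{\eta_0,\dots,\eta_n\}$, such that:*

*(a) every $\xi\in\mathbb Z^n$ with $|\xi|\le1/\eta_0$ satisfies $\xi\cdot\Omega=0$ or $|\xi\cdot\Omega|\ge\eta$;*

*(b) every point with $\frac18\le\mathcal E_0\le8$ satisfies $\Delta_\Omega\le\delta:=\eta^{L/2}$ for some cell.*

*Proof.* Fix $I$ in this shell, with frequency vector $\omega$. Let $V_r$ be the span of the integer vectors $\xi$ with $|\xi|\le1/\eta_0$ and $|\xi\cdot\omega|\le2\eta_r$. These spaces decrease with $r$, so $V_r=V_{r+1}$ for some $r\le n$. Put $\eta=\eta_r$, and let $\Omega$ be the orthogonal projection of $\omega$ onto $V_r^\perp$.

Choose a basis of $V_{r+1}$ among its generators. Its Gram determinant is at least $1$, so the dual basis vectors have norm at most $\eta_0^{1-n}$. Hence

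$$|\omega-\Omega|\le2n\eta_0^{1-n}\eta^L.$$

If $|\xi|\le1/\eta_0$ and $\xi\notin V_r$, this gives $|\xi\cdot\Omega|\ge2\eta-2n\eta^{L-n}\ge\eta$, which proves (a). Applying (a) to the unit vectors and using $\omega_j\ge0$ shows that $\Omega\in\mathbb R_+^n$.

By convexity, $\Delta_\Omega(I)\le(\omega-\Omega)\cdot(I-I^*)\le\delta/2$. Since $\Delta_\Omega$ is Lipschitz on bounded sets and $\delta\ge\delta_*$, it suffices to let $I$ run through a net of mesh $c\delta_*$. ∎

### 3.2. The normal form

Fix a cell, write $\Delta=\Delta_\Omega$, and put $\rho=\delta^{1/4}=\eta^{C_0+3}$. Call $j$ *fast* if $\Omega_j>0$ and *slow* otherwise. Let $F$ be the set of fast sites. For $j\in F$ we have $\Omega_j\ge\eta$, and so $I_j^*\ge c\eta^3$. We use the coordinates

$$\big(\theta_j,\ \delta^{-1/2}(I_j-I_j^*)\big)\quad(j\in F),\qquad\big(\delta^{-1/(2k)}Q_j,\ \delta^{-1/2}P_j\big)\quad(j\notin F),$$

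and measure distances in them. A *box* is a region in which the coordinates other than the angles are bounded by a fixed constant. The set $\{\Delta\le3\delta\}$ lies in a box.

We write $g\in\mathcal S(m)$ if, on every box, $g$ and each of its derivatives are bounded by $Cm$. The constant may depend on the box and on the order of the derivative, but not on $a$ or on the cell. The same notation applies to components of maps and vector fields. Terms in $\mathcal S(a^{1-M})$ are called *negligible*.

We have $Q_j,P_j\in\mathcal S(1)$, and $Q_j\in\mathcal S(\delta^{1/(2k)})$ for slow $j$. Moreover,

$$g\in\mathcal S(m)\ \Rightarrow\ X_g\in\mathcal S(m/\delta),\qquad X_\Delta\in\mathcal S(\rho). \tag{3.1}$$

Indeed, the slow components of $X_\Delta$ have size $\delta^{1/2-1/(2k)}\le\rho$, and its fast components $\omega_j-\Omega_j$ have size $\delta^{1/2}\eta^{-2}\le\rho$.

Let $G=\Omega\cdot I$ and $D=X_G=\Omega\cdot\partial_\theta$, and let $R_\tau$ be the flow of $D$. Let $\Pi$ be the projection onto the Fourier modes $e^{i\xi\cdot\theta}$ with $\xi\cdot\Omega=0$. It is an average of translations, so it preserves $\mathcal S(m)$.

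Let $D^{-1}$ be the Fourier multiplier equal to $(i\xi\cdot\Omega)^{-1}$ if $|\xi|\le1/\eta_0$ and $\xi\cdot\Omega\ne0$, and to $0$ otherwise. By Lemma 2(a) and smoothness in the angles, for $g\in\mathcal S(m)$,

$$D^{-1}g\in\mathcal S(m/\eta),\qquad DD^{-1}g-(g-\Pi g)\in\mathcal S(ma^{-K})\quad\text{for every }K. \tag{3.2}$$

**Lemma 3.** *There is a symplectic map $\Phi$ with $\Phi-\mathrm{id}\in\mathcal S(a^{-1/2})$ such that*

$$\mathcal E_a\circ\Phi=\mathrm{const}+G+\Delta+g+r,\qquad Dg=0,\quad g\in\mathcal S(1/a),\quad r\in\mathcal S(a^{-M}).$$

*Proof.* Initially the identity holds with $g=0$ and $r=f\in\mathcal S(1/a)$. Suppose that it holds with $r\in\mathcal S(m)$, where $m\le1/a$. Compose with the time-one flow of $X_\chi$, where $\chi=D^{-1}r$. This flow differs from the identity by $\mathcal S(m/(\eta\delta))$, so composition with it preserves our classes.

Since $\{G,\chi\}=-D\chi$, Taylor's formula and (3.1)–(3.2) give the same identity, with $g+\Pi r$ in place of $g$ and with a remainder in

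$$\mathcal S\big(m\rho/\eta+m/(a\eta\delta)\big)\subset\mathcal S(m\eta).$$

A number of steps that is bounded independently of $a$ completes the proof. ∎

The vector field $Y=X_{\Delta+g}$ belongs to $\mathcal S(\rho)$ and commutes with $R_\tau$, $D$ and $\Pi$.

### 3.3. The signal that reaches the baths

Set

$$\mathsf q_j=Q_j\circ\Phi,\qquad\mathsf p_j=P_j\circ\Phi,\qquad\bar{\mathsf q}_j=\Pi\mathsf q_j,\qquad\bar{\mathsf p}_j=\Pi\mathsf p_j,\qquad u_j=\mathsf q_j-\bar{\mathsf q}_j.$$

Hamilton's equations give, up to negligible terms,

$$(D+Y)\mathsf q_j=\mathsf p_j,\qquad(D+Y)\mathsf p_j=-\tilde U_j'(\mathsf q_j)+\lambda^{-2}\sum_i\kappa_{ij}\mathsf q_i. \tag{3.3}$$

Here $\tilde U_j(Q)-c_jQ^{2k}/(2k)$ is a polynomial with coefficients $O(1/a)$.

**Lemma 4.** *Let $d=\operatorname{dist}(\mathcal B,F)$ and $m=(\lambda\eta)^{-2d}$. Then $u_b\in\mathcal S(m)$ for all $b\in\mathcal B$. Moreover, for some $b\in\mathcal B$ and all $y$ in any given box,*

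$$\int_0^1(Du_b)^2(R_\tau y)\,d\tau\ge c\,m^2\eta^{C_0}. \tag{3.4}$$

*Proof.* Write $d(j)=\operatorname{dist}(j,F)$ and $m_l=(\lambda\eta)^{-2l}$.

Let $j$ be slow. Then $\tilde U_j''(\bar{\mathsf q}_j+su_j)\in\mathcal S(\rho)$ for $s\in[0,1]$, and $1-\Pi$ annihilates $\tilde U_j'(\bar{\mathsf q}_j)$. Applying $1-\Pi$ to (3.3) shows that, up to negligible terms,

$$u_j\in\mathcal S(m')\quad\Longrightarrow\quad D^2u_j-\lambda^{-2}\sum_i\kappa_{ij}u_i\in\mathcal S(\rho m'). \tag{3.5}$$

We claim that $u_j\in\mathcal S(m_l)$ whenever $d(j)\ge l$. This is clear for $l=0$. Assume it for $l$, and let $d(j)\ge l+1$. All neighbours $i$ of $j$ have $u_i\in\mathcal S(m_l)$. By (3.2) and (3.5), a bound $u_j\in\mathcal S(m')$ therefore improves to $u_j\in\mathcal S(m_{l+1}+\rho\eta^{-2}m')$. Since $\rho\eta^{-2}\le\eta$, boundedly many repetitions prove the claim, and with it the first assertion.

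For slow $j$, (3.5) now reads

$$D^2u_j=\lambda^{-2}\sum_{i:\,d(i)=d(j)-1}\kappa_{ij}u_i+\mathcal S(\rho m_{d(j)}).$$

For fast $j$ we have $\Pi Q_j=0$. Hence $u_j=Q_j^*+\mathcal S(\rho)$, where $Q_j^*=(I_j^*)^{1/(k+1)}\phi_j(\theta_j)$. Take $b$ and $J$ from Assumption 1. Induction on the distance gives

$$D^{2d}u_b=\lambda^{-2d}\psi+\mathcal S(\rho m),\qquad\psi=\sum_{j\in J}w_{bj}Q_j^*.$$

The functions $\tau\mapsto Q_j^*(R_\tau y)$ solve $\ddot Q=-c_jQ^{2k-1}$, and their frequencies lie in $[\eta,C]$. Apply Lemma 1 after the rescaling $Q\mapsto A^{-1}Q(A^{1-k}\,\cdot)$, where $A^{2k}$ is their total energy. This gives $1\le l\le N_0$ with $|D^l\psi(y)|\ge c\eta^{N_0+1}$.

Consequently $v(\tau)=m^{-1}Du_b(R_\tau y)$ has bounded derivatives, and at $\tau=0$ one of its derivatives of order at most $N_1$ has modulus at least $\varsigma=c\eta^{N_1+1}$. On $[0,h]$, with $h\le1$, its Taylor polynomial of degree $N_1$ has root mean square at least $c\varsigma h^{N_1}$, by equivalence of norms on polynomials. The remainder is at most $Ch^{N_1+1}$. Taking $h$ to be a small multiple of $\varsigma$ gives $\int_0^1v^2\ge c\varsigma^{2N_1+3}$, which is (3.4). ∎

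## 4. Dissipation of energy

Let $d_*=\max_j\operatorname{dist}(j,\mathcal B)$ and $T_E=E^{2d_*(k-1)/k+\varepsilon}$. The following theorem, stated in the original variables, is our main estimate.

**Theorem 4.1.** *Let $\varepsilon\in(0,\frac14)$ and let $E$ be large enough. Consider any solution on a deterministic time interval of length at most $ET_E$. With probability at least $1-\exp(-E^{\alpha-\varepsilon})$,*

$$\mathcal E(x_t)\le\mathcal E(x_s)+\frac E{10}-\frac E{T_E}(t-s) \tag{4.1}$$

*for all subintervals $[s,t]$ on which $\mathcal E(x)$ stays in $[E/4,4E]$.*

Up to $\varepsilon$, the time $T_E$ is the breather lifetime predicted in [HM09] for chains with white noise. It does not depend on $H$.

### 4.1. A deterministic estimate on one window

We return to the rescaled variables, fix a cell, and set

$$\ell=\eta^{-2},\qquad\bar\nu=\lambda^{-1/2}a^{-\varepsilon}\ge1/\lambda.$$

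In the coordinates $y=\Phi^{-1}(z)$, the fields $\partial_{P_b}$ and $\partial_{Q_b}$ become $\{\mathsf q_b,\cdot\}$ and $\{\cdot,\mathsf p_b\}$. By Lemma 4 and (3.3), both $\mathsf q_b-\bar{\mathsf q}_b$ and $\mathsf p_b-\bar{\mathsf p}_b$ lie in $\mathcal S(m)$. So as long as $|\beta|\le C\bar\nu$, the vector field (2.2) equals

$$D+V(\cdot,\beta)+\mathcal S(m\bar\nu/\delta), \tag{4.2}$$

where

$$V=Y+\sum_b\Big(-\frac{\gamma_b}\lambda\bar{\mathsf p}_b\{\bar{\mathsf q}_b,\cdot\}+\beta_b\Big(\{\cdot,\bar{\mathsf p}_b\}+\Big(1-\frac{\gamma_b}\lambda\Big)\{\bar{\mathsf q}_b,\cdot\}\Big)\Big).$$

The field $V$ commutes with $R_\tau$, and it lies in $\mathcal S(\rho)$ for such $\beta$.

Next apply the exact field (2.2) to $G$. We have $\{\mathsf q_b,G\}=Du_b$ and, up to a negligible term, $\mathsf p_b=\bar{\mathsf p}_b+Du_b+Yu_b$. Therefore

$$\frac d{d\tau}G(y_\tau)=-\frac1\lambda\sum_b\gamma_b(Du_b)^2+\Gamma(y_\tau,\beta(\tau))+O(\rho m^2/\lambda), \tag{4.3}$$

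where

$$\Gamma(\cdot,\beta)=\sum_b\Big(-\frac{\gamma_b}\lambda\bar{\mathsf p}_b\,Du_b+\beta_b\Big(\Big(1-\frac{\gamma_b}\lambda\Big)Du_b-D\mathsf p_b\Big)\Big).$$

The function $\Gamma$ is affine in $\beta$, belongs to $\mathcal S(m(\lambda^{-1}+|\beta|))$, and satisfies $\Pi\Gamma=0$.

We multiply $V$ and $\Gamma$ by a compactly supported cutoff in the non-angle coordinates, equal to $1$ on a unit neighbourhood of $\Phi^{-1}\{\Delta\le3\delta\}$. They retain all the properties just listed.

Fix a smooth $\chi\ge0$ supported in $[1,3]$ with $\sum_{i\in\mathbb Z}\chi(\cdot-i)=1$. For a continuous path $\beta$, let $\tilde y$ solve $\dot{\tilde y}=V(\tilde y,\beta)$ with $\tilde y_0=y_0$, and define

$$\Lambda(y_0,\beta)=\int\chi(\tau/\ell)\,\Gamma(R_\tau\tilde y_\tau,\beta(\tau))\,d\tau.$$

**Lemma 5.** *Fix $C_1$. There is $c_0>0$ such that, if $\Delta(z_0)\le3\delta$ and $|\beta|\le C_1\bar\nu$ on $[0,3\ell]$, then*

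$$\int\chi(\tau/\ell)\frac d{d\tau}G(y_\tau)\,d\tau\le\Lambda(y_0,\beta)-\vartheta,\qquad\vartheta:=c_0\ell m^2\eta^{C_0}/\lambda.$$

*On this set of paths, $\Lambda(y_0,\cdot)$ is $C\ell m$-Lipschitz for the supremum norm.*

*Proof.* Since $V$ commutes with $R_\tau$ and $\ell\rho=\eta^{C_0+1}$ is small, (4.2) and Gronwall's inequality give, on $[0,3\ell]$,

$$|y_\tau-R_\tau y_0|\le C\ell\rho,\qquad|y_\tau-R_\tau\tilde y_\tau|\le C\ell m\bar\nu/\delta.$$

In (4.3), replace $y_\tau$ by $R_\tau y_0$ in the first term and by $R_\tau\tilde y_\tau$ in the second. The total error is at most

$$C\big(\ell\rho\,m^2/\lambda+\ell m^2\bar\nu^2/\delta\big)=C\big(\ell\rho+\ell a^{-2\varepsilon}/\delta\big)m^2/\lambda\le C\eta^{C_0+1}m^2/\lambda.$$

Integrate against $\chi(\tau/\ell)$ and apply (3.4) on unit intervals. This proves the first claim.

Changing $\beta$ by at most $h$ changes $\tilde y$ by at most $C\ell h/\delta$. It therefore changes $\Lambda$ by at most $C\ell m(1+\bar\nu\ell/\delta)h\le C\ell mh$. ∎

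### 4.2. Probabilistic bounds

The term $\Lambda$ is typically much larger than $\vartheta$, because it is linear in $m$ while $\vartheta$ is quadratic. We show that its conditional mean is negligible.

Fix an integer $N_2$, independent of $a$, with $\eta_0^{N_2-2}\le a^{-M}$. Set

$$\mathcal N=|\beta(0)|+\nu\max_{j\le N_2}\sup_{0<\tau\le3\ell}|(\tau\partial_\tau)^j\bar B_\tau|,\qquad\mathcal N'=\nu\sup_{0\le\tau\le3\ell}|\hat B_\tau|.$$

The Gaussian processes $(\tau\partial_\tau)^j\bar B$ are smooth for $\tau>0$ and $H$-self-similar. Summing over dyadic intervals shows that they are bounded on $(0,1]$ and tend to $0$ at the origin. Fernique's theorem and scaling then give

$$\mathbb P(\mathcal N\vee\mathcal N'>\bar\nu)\le C\exp\big(-c\bar\nu^2/(\nu\ell)^2\big)\le\exp(-E^\alpha a^{-3\varepsilon}). \tag{4.4}$$

For $\tau\ge0$, integration by parts gives

$$\beta_b(\tau)=e^{-\tau}\beta_b(0)+\nu\sigma_b\Big(B_b(\tau)-\tau\int_0^1e^{-\tau(1-r)}B_b(\tau r)\,dr\Big). \tag{4.5}$$

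Choose $C_1$ so that $\mathcal N\vee\mathcal N'\le\bar\nu$ implies $|\beta|\le C_1\bar\nu$ on $[0,3\ell]$. Let $\mathcal G$ be the $\mathcal F_0$-measurable event $\{\mathcal N\le\bar\nu,\ \Delta(z_0)\le3\delta\}$.

**Lemma 6.** *On $\mathcal G$, we have $|\mathbb E(\Lambda(y_0,\beta)\mid\mathcal F_0)|\le Ca^{-M}$.*

*Proof.* We work conditionally on $\mathcal F_0$, so that $y_0$, $\beta(0)$ and $\bar B$ are fixed. Let $t\in[\ell,3\ell]$. By self-similarity, $(B_{ts})_{s\in[0,1]}$ has the same law as $(\bar B_{ts}+t^H\hat B_s)_{s\in[0,1]}$. Substituting the latter process in (4.5), with $\tau=ts$, produces a path $\beta^t$ on $[0,1]$ that has the law of $\beta(t\,\cdot)$.

The map $t\mapsto\beta^t$ is $N_2$ times continuously differentiable in the supremum norm, and

$$\max_{j\le N_2}\|(t\partial_t)^j\beta^t\|_\infty\le C\mathcal R,\qquad\mathcal R=\mathcal N+\nu\ell^H\sup_{s\le1}|\hat B_s|.$$

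Here we used that $(\tau\partial_\tau)^j(\tau e^{-\tau(1-r)})$ is bounded in $L^1([0,1],dr)$, uniformly in $\tau\geq0$.

The pair $(\tilde y_t,\beta(t))$ has the law of $(y^t_1,\beta^t(1))$, where

$$\partial_sy^t_s=tV(y_s^t,\beta^t(s)),\qquad y_0^t=y_0.$$

This vector field and its $t\partial_t$-derivatives lie in $\mathcal S(1+\ell\mathcal R/\delta)$. Differentiating the equation gives

$$|(t\partial_t)^jy^t_1|\le C\exp(C\ell\mathcal R/\delta),\qquad1\le j\le N_2.$$

The right-hand side has bounded moments of all orders, since $\ell\bar\nu/\delta\le1$ and $\ell^2\nu/\delta\le1$. It follows from (3.2) that

$$\varphi(r,t)=\mathbb E\big((D^{-N_2}\Gamma)(R_r\tilde y_t,\beta(t))\mid\mathcal F_0\big)$$

satisfies $|\partial_r^i\partial_t^j\varphi|\le C\eta^{-N_2}\ell^{-j}$ for $i,j\le N_2$.

Since $\Pi\Gamma=0$, (3.2) also shows that the conditional mean of $\Lambda$ equals $\int\chi(t/\ell)(\partial_r^{N_2}\varphi)(t,t)\,dt$, up to $O(a^{-M})$. On the diagonal, $\partial_r+\partial_t$ is a total derivative. Hence this integral equals

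$$(-1)^{N_2}\int\partial_t^{N_2}\big(\chi(t/\ell)\varphi(r,t)\big)\Big|_{r=t}\,dt,$$

which is bounded by $C\ell(\eta\ell)^{-N_2}=C\eta^{N_2-2}\le Ca^{-M}$. ∎

Let $\tilde\Lambda=\mathbf 1_{\mathcal G}\Lambda(y_0,\tilde\beta)$, where $\tilde\beta$ is the pointwise projection of $\beta$ onto the ball of radius $C_1\bar\nu$.

**Lemma 7.** *With $\zeta=\eta^{C_0+7}E^\alpha$, we have $\mathbb E\big(\exp(\zeta(\tilde\Lambda-\vartheta/2))\mid\mathcal F_0\big)\le1$.*

*Proof.* We always have $|\Lambda|\le C\ell(1+\|\beta\|_\infty)$, and on $\mathcal G$ we have $\tilde\beta=\beta$ unless $\mathcal N'>\bar\nu$. So Lemma 6 and (4.4) bound the conditional mean of $\tilde\Lambda$ by $Ca^{-M}$, which is $o(\vartheta)$.

A Cameron–Martin shift of norm one in the future of $W$ changes $\beta$ by at most $C\nu\ell$ on $[0,3\ell]$. By Lemma 5, $\tilde\Lambda$ is therefore a $C\nu\ell^2m$-Lipschitz functional of this Wiener process. Gaussian concentration gives

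$$\mathbb E(e^{\zeta\tilde\Lambda}\mid\mathcal F_0)\le\exp\big(C\zeta a^{-M}+C\zeta^2\nu^2\ell^4m^2\big).$$

Since $E^\alpha\nu^2=1/\lambda$, we have $\zeta\nu^2\ell^4m^2=\eta\vartheta/c_0=o(\vartheta)$. ∎

### 4.3. Proof of Theorem 4.1

*Step 1: the good event.* For each cell, repeat the construction on the windows $[i\ell,(i+3)\ell]$. This gives $\mathcal F_{(i+3)\ell}$-measurable variables $\tilde\Lambda_i$. Apply Lemma 7 successively along each residue class modulo $3$, and then Markov's inequality. For any set $\mathcal I$ of consecutive indices,

$$\mathbb P\Big(\sum_{i\in\mathcal I}(\tilde\Lambda_i-\vartheta/2)>\delta_*/2\Big)\le3e^{-\zeta\delta_*/6}\le\exp(-E^\alpha a^{-\varepsilon}).$$

The numbers of cells, windows and sets $\mathcal I$ are polynomial in $a$. We may therefore assume that none of these events occurs, and that none of the events in (4.4) occurs on any window meeting the time interval. Since $a\le E^{1/4}$, this excludes a probability of at most $\exp(-E^{\alpha-\varepsilon})$. The rest of the argument is pathwise.

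*Step 2: one cell.* Suppose that $\Delta_\Omega(z)\le3\delta$ on $[s,t]$. Sum Lemma 5 over the windows contained in $[s,t]$; there are at least $(t-s)/\ell-4$ of them. By (4.3), the two ends of the interval contribute $O(\ell\bar\nu)=o(\delta_*)$. Also $\vartheta=o(\delta_*)$ and $|G(y)-G(z)|\le Ca^{-1/2}=o(\delta_*)$. Since $A_\Omega-G$ is constant, we obtain

$$A_\Omega(z_t)-A_\Omega(z_s)\le\delta_*-\upsilon(t-s),\qquad\upsilon=\lambda^{-4d_*-1}a^{-\varepsilon}. \tag{4.6}$$

*Step 3: gluing.* Define

$$\Psi=\max_{\text{cells}}(A_\Omega+\delta)=\mathcal E_0+\max_{\text{cells}}(\delta-\Delta_\Omega).$$

By Lemma 2, $\mathcal E_0\le\Psi\le\mathcal E_0+o(1)$ on the shell $\frac18\le\mathcal E_0\le8$. We claim that, as long as $z$ stays in this shell after time $s$, the function $\Psi_t=\Psi(z_t)+\upsilon t$ stays below $\Psi_s+2\delta_*$.

Otherwise, let $t$ be the first time at which this level is reached, and take a cell attaining the maximum at $z_t$. Then $\Delta_\Omega(z_t)\le\delta$. Let $r\ge s$ be the smallest time such that $\Delta_\Omega(z)\le3\delta$ on $[r,t]$. By (4.6),

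$$A_\Omega(z_r)+\delta+\upsilon r\ge\Psi_s+\delta_*.$$

If $r=s$, this contradicts the definition of $\Psi$. If $r>s$, then $\Delta_\Omega(z_r)=3\delta$, and so

$$\Psi_r\ge\mathcal E_0(z_r)+\upsilon r=A_\Omega(z_r)+3\delta+\upsilon r\ge\Psi_s+\delta_*+2\delta.$$

Since $\delta\ge\delta_*$, this contradicts the choice of $t$. The claim follows.

Finally, $\mathcal E(x)/E-\mathcal E_0(z)=o(1)$ on the good event, uniformly for $\mathcal E(x)\le 4E$, and $\lambda\upsilon\ge1/T_E$. Returning to the original time gives (4.1). ∎

## 5. Existence and tails of the steady state

From now on we use the original variables unless stated otherwise.

### 5.1. Upper bound and existence

**Corollary 1.** *For every deterministic $x_0$, every $\varepsilon>0$ and all large $E$,*

$$\sup_{t\ge0}\mathbb P(\mathcal E(x_t)\ge E)\le\exp(-E^{\alpha-\varepsilon}).$$

*Proof.* Let $E>4\mathcal E(x_0)$ and $E_j=4^jE$. Suppose that, for every $j\ge0$, the conclusion of Theorem 4.1 holds at energy $E_j$ on $[t-E_jT_{E_j},t]\cap[0,\infty)$. We show that $\mathcal E(x_t)<E$.

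Otherwise $\mathcal E(x_t)\in[E_j,4E_j)$ for some $j$. Follow the path backwards until its energy leaves $(E_j/4,4E_j)$. This happens before time $0$ is reached and, by (4.1), within time $4T_{E_j}$. Again by (4.1), the exit cannot be at $E_j/4$. So it is at $E_{j+1}$, and we can repeat the argument from there.

Since $4\sum_{i\le l}T_{E_i}\le E_lT_{E_l}$, each repetition takes place in the interval prescribed for it. The energy is thus unbounded on $[0,t]$, which is impossible. Summing the failure probabilities over $j$ and adjusting $\varepsilon$ finishes the proof. ∎

**Proposition 1.** *There is a stationary solution, and it satisfies $\mathbb P(\mathcal E(x_0^\star)>E)\le\exp(-E^{\alpha-\varepsilon})$ for every $\varepsilon>0$ and all large $E$.*

*Proof.* Start a solution at $x_0=0$, and extend it by $0$ to negative times. By Corollary 1 and continuity of the solution map, the laws of

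$$(x_{t+\cdot},\ W_{t+\cdot}-W_t,\ B_{t+\cdot}-B_t),\qquad t\ge0,$$

are tight for the locally uniform topology. Any limit point of their Cesàro averages is shift invariant and solves (1.2). The joint law of $(W,B)$ is unchanged in the limit. Independence of the future increments of $W$ from the past of $(x,W)$ is also preserved. We thus obtain a stationary solution. The tail bound passes to the limit because $\{\mathcal E>E\}$ is open. ∎

### 5.2. Lower bound

**Proposition 2.** *For large $E$, a stationary solution satisfies*

$$\mathbb P(\mathcal E(x_0)\ge E/4)\ge\exp\big(-CE^\alpha(\log E)^3\big).$$

*Proof.* We pump energy into one site $b\in\mathcal B$ by a feedback force $u$. In this proof, $\beta_j(t)=\sigma_j\int_{-\infty}^te^{-(t-r)}dB_j(r)$ is defined in the original variables, and $\tilde p=p-\beta$. Choose $R$ such that the event

$$\mathcal A=\{|x_0|\le R,\ |\beta(t)|\le R(1+t)\text{ for all }t\ge0\}$$

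has probability at least $\frac12$.

*The control.* Starting from $x_0$, add to the equation for $p_b$ the force

$$u=\begin{cases}\gamma_b\tilde p_b+\partial_{q_b}\mathcal E+R',&0\le t\le1,\\(\gamma_b+1)\tilde p_b+\sum_i\kappa_{bi}(q_b-q_i),&t>1.\end{cases}$$

On $[0,1]$ we have $\dot{\tilde p}_b=R'+(1-\gamma_b)\beta_b$. On $\mathcal A$, the state during this interval is bounded by a constant depending on $R$ and $R'$, and $\tilde p_b(1)\ge R'-C(R)$. For $t>1$,

$$\dot q_b=\tilde p_b+\beta_b,\qquad\dot{\tilde p}_b=-U_b'(q_b)+\tilde p_b+(1-\gamma_b)\beta_b.$$

The function $g=\tilde p_b^2/2+U_b(q_b)-q_b\tilde p_b/2$ satisfies $g\ge\tilde p_b^2/4-C$. By Young's inequality,

$$\dot g\ge cg-C(1+|\beta_b|)^{2k}.$$

If $R'$ is large enough in terms of $R$, then $g$ grows exponentially on $\mathcal A$. Hence $\mathcal E(q,\tilde p)$ reaches $E$ before time $T=C\log E$.

*Its cost.* Stop at the first time $\tau_*\le T$ at which $\mathcal E(q,\tilde p)$ reaches $E$ or one of the bounds defining $\mathcal A$ is violated, taking $\tau_*=T$ if there is no such time. Before $\tau_*$,

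$$|u|\le CE^{1/2},\qquad|\dot u|\le CE^{1/2}\lambda,\qquad\Big|\int_0^tu\Big|\le CE^{1/2}\lambda^{-1}\log E,$$

apart from a bounded jump of $u$ at time $1$. The last bound follows from $\tilde p_b=\dot q_b-\beta_b$ and $|q|\le CE^{1/2}/\lambda$.

Adding the force $u$ amounts to shifting $W_b$ by $\int v$, where $v$ is a constant multiple of the Riemann–Liouville fractional integral $I^{1/2-H}u$. Split this integral at lag $1/\lambda$. If $H<\frac12$, integrate by parts in the distant part. If $H>\frac12$, use the Marchaud form of the fractional derivative. In all cases,

$$|v(t)|\le CE^{1/2}\lambda^{H-1/2}\log E+C\,\mathbf 1_{H>1/2}E^{1/2}\big(t^{1/2-H}+|t-1|^{1/2-H}\big).$$

We set $v=0$ after $\tau_*$. Then $\int v^2\le K:=CE^\alpha(\log E)^3$.

By Girsanov's theorem and the Cauchy–Schwarz inequality, an event that has probability at least $\frac12$ for the shifted noise has probability at least $e^{-K}/4$ for the original noise. So the uncontrolled solution satisfies

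$$\mathbb P\Big(\sup_{t\le T}\mathcal E(x_t)\ge E/2\Big)\ge e^{-K}/4. \tag{5.1}$$

*Passage to a fixed time.* In the variables of Section 2.4, (2.2) gives

$$\frac d{d\tau}\mathcal E_a(z)\le C|\beta|(1+\mathcal E_a(z)).$$

The rescaled process $\beta$ stays below any fixed small constant on $[0,\lambda T]$, except with probability $C\lambda Te^{-c/\nu^2}=C\lambda Te^{-c\lambda E^\alpha}$. Outside this exceptional event, the event in (5.1) forces $\mathcal E(x_{i/\lambda})\ge E/4$ for some integer $0\le i\le\lambda T$. Stationarity and a union bound conclude the proof. ∎

Propositions 1 and 2 prove Theorem 1.2, once uniqueness is known.

## 6. Ergodicity

### 6.1. Hörmander's condition

Let $V_0$ be the drift in (1.2), and let $e_j$ be the unit vectors of $\mathbb R^n$. The following argument is similar in spirit to [CE14].

**Lemma 8.** *The fields $V_0$ and $\partial_{p_b}$, $b\in\mathcal B$, satisfy Hörmander's condition [HP13, Assumption 2] at every point.*

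*Proof.* Let $\mathfrak M$ be the $C^\infty$-module generated by the $\partial_{p_b}$ and their iterated brackets with each other and with $V_0$. Set $S=\{e\in\mathbb R^n:e\cdot\partial_p\in\mathfrak M\}$. This space contains $e_b$ for $b\in\mathcal B$. We use three further properties:

- If $e\in S$, then $e\cdot\partial_q\in\mathfrak M$. This follows by bracketing with $V_0$.
- If $e_i\in S$, then $\sum_j\kappa_{ij}e_j\in S$. This follows from $[\partial_{q_i},V_0]\in\mathfrak M$.
- If $e^{(1)},\dots,e^{(2k-1)}\in S$, then $(c_j\prod_le_j^{(l)})_j\in S$. This follows by bracketing $V_0$ successively with the fields $e^{(l)}\cdot\partial_q$.

Suppose that $F=\{j:e_j\notin S\}$ is nonempty, and take $b,J$ from Assumption 1. No vertex at distance less than $\operatorname{dist}(b,F)$ from $b$ is in $F$. The second property therefore gives $\sum_Jw_{bj}e_j\in S$. The third then gives

$$\sum_Jw_{bj}(c_jw_{bj}^{2k-2})^le_j\in S\qquad\text{for all }l\ge0.$$

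By condition (ii) and the Vandermonde determinant, $e_j\in S$ for $j\in J$. This contradicts $J\subset F$. ∎

### 6.2. Overlap of the laws at infinity

For $y\in\mathbb R^{2n}$ and a continuous path $f$ on $\mathbb R_+$ with $f(0)=0$, let $\mathbf P_{y,f}$ be the law of the solution started at $y$ and driven by $f+\hat B$. Let $\mathcal T$ be the tail $\sigma$-field of path space.

**Lemma 9.** *For every compact set of triples $(y,y',f)$ there is $c>0$ such that $|\mathbf P_{y,f}(A)-\mathbf P_{y',f}(A)|\le1-c$ for all $A\in\mathcal T$.*

*Proof.* It suffices to prove the bound near a given triple.

*Step 1: an auxiliary Markov process.* Consider (1.2) with white noise and $\sigma_b^2=2\gamma_b$. It preserves the Gibbs measure proportional to $e^{-\mathcal E}$. By Lemma 8 and Hörmander's theorem, its transition kernels have smooth densities and are continuous in total variation. We use an irreducibility argument of the kind found in [CEHR18, Section 3].

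Let $\mathcal P$ be the time-one kernel of two independent copies. Let $O$ be a ball so small that the time-one laws from any two of its points are not mutually singular. Let $Z$ be the set of pairs from which the chain $\mathcal P$ almost surely never visits $O\times O$.

Then $\mathcal P\mathbf 1_Z\ge\mathbf 1_Z$. Equality holds almost everywhere, by invariance of the product Gibbs measure. The continuous function $\mathcal P\mathbf 1_Z$ thus takes only the values $0$ and $1$, so it is constant. By Poincaré recurrence the constant is $0$, and $Z$ is empty. Hence the laws from $y$ and $y'$ at some integer time $T$ are not mutually singular.

For almost every Brownian path the Malliavin matrix is invertible (see [HP13, Section 5] with $H=\frac12$). In other words, $\mathcal X_T(y,\cdot)$ is a submersion at almost every driving path. The image of the open set of such paths is open and has full measure for the law from $y$. The same is true for $y'$, so the two images meet. The values of the $\sigma_b$ can be absorbed in the paths. We obtain continuous paths $g,g'$ with

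$$\mathcal X_T(y,g)=\mathcal X_T(y',g'),$$

and both maps are submersions at these paths.

*Step 2: return to fractional noise.* Let $\mathcal C$ be the space of paths $h$ with $h(0)=0$ and $\dot h\in C_c^\infty(0,T)$. It is dense among continuous paths on $[0,T]$ starting at $0$. By the inverse function theorem we may perturb $g'$ so that $g'-g\in\mathcal C$. Choose a finite-dimensional space $\mathcal V\subset\mathcal C$ that contains $g'-g$ and on which both derivatives are onto.

Extend the elements of $\mathcal C$ to be constant after time $T$. They then lie in the Cameron–Martin space of $\hat B$ on $\mathbb R_+$, because $I^{1/2-H}\dot h$ is smooth and $O(t^{-1/2-H})$ at infinity. So $\hat B=\xi+\hat B'$, where $\xi$ is a nondegenerate Gaussian vector in $\mathcal V$ independent of $\hat B'$. Moreover, $\hat B$ has full support on $[0,T]$.

It follows that, for every $r>0$, there is $v_0\in\mathcal V$ such that $f+\hat B'$ is within distance $r$ of $g+v_0$ on $[0,T]$ with positive probability. Take $r$ small and condition on such a $\hat B'$. By the submersion property, the laws at time $T$ of the solutions from $y$ and from $y'$ both dominate a fixed multiple of Lebesgue measure on a fixed ball.

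The increments of the noise after time $T$ depend only on $\hat B'$. So the two laws of the path after time $T$ have a common component of positive mass. All these bounds persist under small changes of $(y,y',f)$. ∎

### 6.3. Proof of Theorem 1.1

Existence is Proposition 1. Let $x^\star$ be any stationary solution, and let $x$ be driven by the same noise from a deterministic initial condition. For $A\in\mathcal T$, let $A_t\in\mathcal T$ be its time shift. By (2.1) and martingale convergence, almost surely,

$$\mathbf P_{x_t,\bar B^t}(A_t)\to\mathbf 1_A(x),\qquad\mathbf P_{x_t^\star,\bar B^t}(A_t)\to\mathbf 1_A(x^\star).$$

The triples $(x_t,x_t^\star,\bar B^t)$ are tight by Corollary 1. So by Lemma 9, for each $\varepsilon>0$ there is $c>0$ such that, at every time $t$, the two left-hand sides differ by at most $1-c$ with probability at least $1-\varepsilon$. Their limits take values in $\{0,1\}$, and hence agree almost surely.

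The laws of $x$ and $x^\star$ therefore coincide on $\mathcal T$. By backward martingale convergence, their total variation distance on $\sigma(x_s:s\ge t)$ tends to $0$. This is the asserted convergence. It holds for every stationary solution, which proves uniqueness. ∎

## 7. Examples

### 7.1. Chains and lattice boxes

Assumption 1 is automatic whenever $J$ can be taken to be a single vertex. Consider the product of a path $\{0,\dots,N\}$ with any finite connected graph, and let $\mathcal B$ be one or both end faces.

Given $F$, choose $j\in F$ nearest to $\mathcal B$, and let $b$ be its projection onto the nearest forced face. Any vertex of $F$ at distance $\operatorname{dist}(\mathcal B,F)$ from $b$ must equal $j$, so $J=\{j\}$.

Theorems 1.1 and 1.2 thus hold, with arbitrary coefficients, for chains of any length and for lattice boxes in any dimension. For $H=\frac12$ they give a nonequilibrium steady state at arbitrary positive temperatures.

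### 7.2. General graphs

Fix any connected graph, any nonempty $\mathcal B$ and any positive couplings. The vectors $(c_j)\in(0,\infty)^n$ that violate Assumption 1 lie in a finite union of proper analytic subsets. So for almost all pinning strengths, a single damped and forced site stabilizes the entire network.

### 7.3. Some condition is necessary

Attach two identical oscillators to one forced site with equal couplings. The subspace on which their positions and momenta agree is invariant, and so is its complement. The convergence asserted in Theorem 1.1 then fails.

## Appendix: Sums of free oscillations

*Proof of Lemma 1.* There are finitely many pairs $(b,J)$. The derivatives $\psi^{(l)}(0)$ are polynomials in the initial data, which range over a compact set, and $\psi$ is analytic. By compactness, it suffices to show that $\psi$ cannot be constant.

We first locate the complex singularities of a nonzero real solution. Normalize it so that $\dot Q^2=1-Q^{2k}$, $Q(0)=0$ and $\dot Q(0)=1$. On the sector $0<\arg Q<\pi/k$, its inverse is

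$$\tau=\frac1k\int_0^{Q^k}v^{1/k-1}(1-v^2)^{-1/2}\,dv.$$

By the Schwarz–Christoffel formula, the image of this sector is a kite with vertices $0$, $T$, $T+is_*$ and $Te^{i\pi/k}$, and with angles $\pi/k$, $\pi/2$, $\pi-\pi/k$ and $\pi/2$. Here $T$ is a quarter period, and $T+is_*$ corresponds to $Q=\infty$.

By reflection, $Q$ is holomorphic in the regular $2k$-gon formed by the rotated kites, and continuous on its closure except at the vertices. This polygon contains the rectangle with corners $\pm T\pm is_*$. Reflecting across the vertical sides shows that $Q$ is holomorphic in the strip $|\operatorname{Im}\tau|<s_*$. It is continuous up to the line $\operatorname{Im}\tau=s_*$, except above the real turning points of $Q$.

Now undo the normalization, and let $s_j$ be the half-width of the strip for $Q_j$. If $t_0$ is a turning point of $Q_j$, then $y(s)=Q_j(t_0+is)$ is real and solves $y''=c_jy^{2k-1}$. Its first integral gives, as $s\uparrow s_j$,

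$$Q_j(t_0+is)\sim\pm\Big(\frac k{(k-1)^2c_j}\Big)^{1/(2k-2)}(s_j-s)^{-1/(k-1)}.$$

Among the nonzero $Q_j$, choose one with the smallest half-width $s_0$, and let $t_0$ be one of its turning points. As $s\uparrow s_0$, each $Q_j(t_0+is)$ either stays bounded or has the behaviour just displayed with $s_j=s_0$. Therefore

$$(s_0-s)^{1/(k-1)}\psi(t_0+is)$$

converges to a nonzero multiple of one of the sums in Assumption 1(i). That sum does not vanish, so $\psi$ is not constant. ∎

## References

[Car07] P. Carmona. Existence and uniqueness of an invariant measure for a chain of oscillators in contact with two heat baths. *Stochastic Process. Appl.* 117 (2007), 1076–1092.

[CE14] N. Cuneo and J.-P. Eckmann. Controlling general polynomial networks. *Comm. Math. Phys.* 328 (2014), 1255–1274.

[CE16] N. Cuneo and J.-P. Eckmann. Non-equilibrium steady states for chains of four rotors. *Comm. Math. Phys.* 345 (2016), 185–221.

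[CEHR18] N. Cuneo, J.-P. Eckmann, M. Hairer and L. Rey-Bellet. Non-equilibrium steady states for networks of oscillators. *Electron. J. Probab.* 23 (2018), no. 55.

[CEP15] N. Cuneo, J.-P. Eckmann and C. Poquet. Non-equilibrium steady state and subgeometric ergodicity for a chain of three coupled rotors. *Nonlinearity* 28 (2015), 2397–2421.

[CEW17] N. Cuneo, J.-P. Eckmann and C. E. Wayne. Energy dissipation in Hamiltonian chains of rotators. *Nonlinearity* 30 (2017), R81.

[DH15] W. De Roeck and F. Huveneers. Asymptotic localization of energy in nondisordered oscillator chains. *Comm. Pure Appl. Math.* 68 (2015), 1532–1568.

[EH00] J.-P. Eckmann and M. Hairer. Non-equilibrium statistical mechanics of strongly anharmonic chains of oscillators. *Comm. Math. Phys.* 212 (2000), 105–164.

[EPR99] J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet. Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures. *Comm. Math. Phys.* 201 (1999), 657–697.

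[Hai05] M. Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. *Ann. Probab.* 33 (2005), 703–758.

[HM09] M. Hairer and J. C. Mattingly. Slow energy dissipation in anharmonic oscillator chains. *Comm. Pure Appl. Math.* 62 (2009), 999–1032.

[HO07] M. Hairer and A. Ohashi. Ergodic theory for SDEs with extrinsic memory. *Ann. Probab.* 35 (2007), 1950–1977.

[HP11] M. Hairer and N. S. Pillai. Ergodicity of hypoelliptic SDEs driven by fractional Brownian motion. *Ann. Inst. Henri Poincaré Probab. Stat.* 47 (2011), 601–628.

[HP13] M. Hairer and N. S. Pillai. Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. *Ann. Probab.* 41 (2013), 2544–2598.

[MvN68] B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. *SIAM Rev.* 10 (1968), 422–437.

[Nek77] N. N. Nekhoroshev. An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems. *Russian Math. Surveys* 32 (1977), no. 6, 1–65.

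[Pös93] J. Pöschel. Nekhoroshev estimates for quasi-convex Hamiltonian systems. *Math. Z.* 213 (1993), 187–216.

[RT02] L. Rey-Bellet and L. E. Thomas. Exponential convergence to non-equilibrium stationary states in classical statistical mechanics. *Comm. Math. Phys.* 225 (2002), 305–329.
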